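\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Ds}{D^{\ast}_{N}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Perturbed Halton--Kronecker sequences: short proofs]
{Short proofs of the sharp general and metric discrepancy bounds for
perturbed Halton--Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofer and Puchhammer found the sharp exponent for the star discrepancy of
perturbed Halton--Kronecker sequences whose parameter has bounded continued
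fraction coefficients. We give a short proof of their theorem. The main step
is an estimate for a lacunary trigonometric product, which we make telescope
by inserting an explicit weight. This needs only the duplication formula for
the tangent. We also prove their lower bound and their metric theorem, the
latter with the same exponent from above and from below.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the \emph{perturbed Halton--Kronecker sequences}
\[
 z_k(n)=(x_k(n),\{k\alpha\}),\qquad k\ge0,
\]
of Hofer and Puchhammer \cite{HP}. Fix $n\in\bN$ and put $q=2^n$. For an integer
$k=k_0+2k_1+2^2k_2+\cdots$ with binary digits $k_i$, the first coordinate is
\begin{equation}\label{eq:def}
 x_k(n)=\frac{1-t_k}{4}+\sum_{i\ge1}\frac{k_i}{2^{i+1}},
 \qquad\text{where}\quad t_k=(-1)^{k_0+k_n+k_{2n}+\cdots}.
\end{equation}
This is the digital sequence generated by the identity matrix with its first
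row replaced by $(10\ldots0\,10\ldots0\,\ldots)$, of period $n$. The sign $t_k$
records the parity of the sum of the digits of $k$ in base $q$.

For an interval $I\subseteq[0,1)$ and $v\in[0,1]$ let
\[
 \Delta(I,v)=\#\{0\le k<N:\ x_k(n)\in I,\ \{k\alpha\}<v\}-N|I|v .
\]
The \emph{star discrepancy} $\Ds$ of the first $N$ points is given by
\[
 N\Ds=\sup_{0\le u,v\le1}|\Delta([0,u),v)| .
\]
We write $e(x)=e^{2\pi\rmi x}$, and $\|x\|$ is the distance from $x$ to the
integers. Constants implied by $\ll$ and $\gg$ depend at most on the
subscripts. Throughout,
\[
 \theta=\frac{\pi}{2(q+1)},\qquad \Lambda=\cot\theta=\tan q\theta>1,
 \qquad a(n)=\log_q\Lambda .
\]

The main theorem of \cite{HP} (Theorem~1.1 there) is the following. It is
stated there with $N^{\eps}$ in place of $\log^2N$, together with the remark
that a power of $\log N$ suffices.

\begin{theorem}\label{thm:upper}
If $\alpha$ is irrational and has bounded continued fraction coefficients,
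then for all $N\ge N_0(\alpha)$
\[
 N\Ds\ll_n N^{a(n)}\log^2N .
\]
\end{theorem}

The exponent cannot be lowered (cf.\ \cite[Theorem~1.2]{HP}).

\begin{theorem}\label{thm:lower}
Put $\beta=\sum_{k\ge0}4^{-2^k}$ and $\alpha=\frac{q}{2(q+1)}+\beta$. There is
a constant $C=C(n)$ such that for all $N=q^L$ with $L\in\bN$
\[
 N\Ds\gg_n N^{a(n)}(\log N)^{-C}.
\]
\end{theorem}

Shallit \cite{Sha} proved that $\beta$ has bounded continued fraction
coefficients. So does this $\alpha$, because
$(q+1)\|j\alpha\|\ge\|(q+1)j\beta\|$ for all $j\in\bN$.

Both theorems reduce to estimates for the sums
\[
 T_N(x)=\sum_{k=0}^{N-1}t_k\,e(kx).
\]
For $N=q^L$ we can sum over each digit in base $q$ separately, which gives the
\emph{lacunary trigonometric product}
\begin{equation}\label{eq:prod}
 \Pi_L(x):=|T_{q^L}(x)|=\prod_{j=0}^{L-1}P(q^jx),\qquad
 P(x)=\Bigl|\sum_{d=0}^{q-1}(-1)^de(dx)\Bigr|
     =\Bigl|\frac{\sin q\pi x}{\cos\pi x}\Bigr| .
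\end{equation}
The function $P$ is continuous, even and $1$-periodic, with $P\le P(1/2)=q$.
The discrepancy for typical $\alpha$ is governed by
\[
 J_L=\int_0^1\Pi_L(x)\rmd x\qquad\text{and}\qquad
 b(n)=\limsup_{L\to\infty}\frac{\log_qJ_L}{L}.
\]

\begin{theorem}\label{thm:metric}
For almost all $\alpha\in(0,1)$
\[
 \limsup_{N\to\infty}\frac{\log(N\Ds)}{\log N}=b(n).
\]
\end{theorem}

The number $b(n)$ can be located by means of the transfer operator
\[
 \cL f(x)=\frac1q\sum_{d=0}^{q-1}
 P\Bigl(\frac{x+d}{q}\Bigr)f\Bigl(\frac{x+d}{q}\Bigr),
\]
as Fouvry and Mauduit \cite{FM} did for $n=1$.

\begin{proposition}\label{prop:b}
Every positive continuous $1$-periodic function $f$ satisfies
\begin{equation}\label{eq:enclose}
 \min\frac{\cL f}{f}\le q^{b(n)}\le\max\frac{\cL f}{f}.
\end{equation}
Moreover $0\le b(n)\le n^{-1}\log_2(n+1)$, so that $b(n)\to0$ as $n\to\infty$.
\end{proposition}

\begin{remark}
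The last two statements contain the metric result \cite[Theorem~1.4]{HP}, which
has a lower exponent $1+\log_q\lambda_1(n)$ and an upper exponent
$1+\log_q\lambda_2(n)$. Indeed, $q\lambda_1(n)$ and $q\lambda_2(n)$ are defined
there as the limits, for $j\to\infty$, of the outer terms of \eqref{eq:enclose}
with $f=\cL^j1$. Thus $b(n)$ lies between the two exponents, and the numerical
values in \cite[Figure~2]{HP} are bounds for $b(n)$. We neither use nor repeat
that computation.
\end{remark}

Section~\ref{sec:disc} bounds the discrepancy from above and below in terms of
$T_N$. Section~\ref{sec:prod} treats the products \eqref{eq:prod}, and
Section~\ref{sec:proofs} deduces the theorems. The whole proof of
Theorem~\ref{thm:upper} consists of Proposition~\ref{prop:upper},
Theorem~\ref{thm:prod} with Lemma~\ref{lem:weight}, and the first paragraph of
Section~\ref{sec:proofs}.

\begin{remark}
The main difficulty is the bound $\Pi_L\ll_n\Lambda^L$, due to Gelfond
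\cite{Gel} for $n=1$. Following his method, Hofer and Puchhammer show that
$P(x)\le\Lambda$ or $P(x)P(qx)\le\Lambda^2$ for each $x$. Their proof
\cite[Lemma~3.2]{HP} treats four ranges of $x$ by repeated comparisons of
derivatives, and quotes \cite{Gel} for $n=1$. Lemma~\ref{lem:weight} replaces
all of this. It keeps the idea that a large factor is compensated by its
successor, but needs no differentiation and covers all $n$ at once.

The logarithm of our weight is a sub-action in the sense of ergodic
optimization, a standard device there (see Bousch \cite{Bou}). Fan, Schmeling
and Shen \cite{FSS} use sub-actions given by infinite series to prove that a
larger family of products has Sturmian maximizing measures. What we add is a
weight in closed form. At rational points the same products govern Newman's
phenomenon in even bases, studied by Drmota and Stoll \cite{DS} and by Shevelev
\cite{She}. Powers of tangents and the exponent $a(n)$ already occur in
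\cite{She}.
\end{remark}

\begin{remark}
The passage from discrepancy to exponential sums follows \cite{HP} in using
dyadic intervals and the Erd\H os--Tur\'an inequality. Detecting residue classes
by additive characters, as is usual for digital sums, lets us work with the
single sum $T_N$ and no shifted perturbing sequences. We also do without the two
estimates for Diophantine sums quoted in \cite[Lemma~2.4]{HP}.

The proof of Theorem~\ref{thm:lower} condenses the argument of \cite{HP}, which
goes back to Aistleitner, Hofer and Larcher \cite{AHL}. The metric lower bound
uses the second moment method of \cite{AHL} and of Aistleitner and Larcher
\cite{AL}. We treat all level sets at once and use the divisor bound where
\cite{AL} uses an estimate for GCD sums.
\end{remark}

\section{Upper and lower discrepancy bounds and an auxiliary result}
\label{sec:disc}

We use the Erd\H os--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN} in the
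following form. For a finite set $K$ of integers, $\alpha\in\bR$, $v\in[0,1]$
and $H\in\bN$,
\begin{equation}\label{eq:ET}
 \bigl|\#\{k\in K:\{k\alpha\}<v\}-|K|v\bigr|
 \ll\frac{|K|}{H}+\sum_{h=1}^{H}\frac1h\Bigl|\sum_{k\in K}e(kh\alpha)\Bigr| .
\end{equation}

\begin{proposition}\label{prop:upper}
For all $\alpha\in\bR$ and $m\in\bN$ with $2^m\le N$,
\[
 N\Ds\ll\frac{mN}{2^m}
 +\sum_{\ell=1}^{m}\sum_{h=1}^{2^{m-\ell}}\frac{R_\ell(h\alpha)}{h},
\]
where
\[
 R_\ell(x)=\min\Bigl(N,\frac1{\|2^\ell x\|}\Bigr)
 +\frac1{2^\ell}\sum_{r=0}^{2^\ell-1}
  \Bigl|T_N\Bigl(x+\frac r{2^\ell}\Bigr)\Bigr| .
\]
\end{proposition}

\begin{proof}
Let $I=[i2^{-\ell},(i+1)2^{-\ell})\subset[0,1)$ with $1\le\ell\le m$, and let
$K=\{0\le k<N:x_k(n)\in I\}$. By \eqref{eq:def}, the condition $x_k(n)\in I$
prescribes a value $\sigma=\pm1$ for $t_k$ and prescribes the digits
$k_1,\dots,k_{\ell-1}$. These digits confine $k$ to two residue classes $\rho$
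modulo $2^\ell$. Hence
\[
 \sum_{k\in K}e(kx)=\frac12\sum_{\rho}
 \sum_{\substack{0\le k<N\\ k\equiv\rho\ (2^\ell)}}(1+\sigma t_k)\,e(kx).
\]
In the inner sum the term $1$ gives a geometric sum with ratio $e(2^\ell x)$.
The term $\sigma t_k$ gives
$\sigma2^{-\ell}\sum_{r=0}^{2^\ell-1}e(-r\rho/2^\ell)\,T_N(x+r/2^\ell)$.
Therefore $|\sum_{k\in K}e(kx)|\le R_\ell(x)$.

Changing $k_0$ reverses $t_k$. So each block $[j2^\ell,(j+1)2^\ell)$ contains
exactly one $k$ with $x_k(n)\in I$, and $|K|$ differs from $N2^{-\ell}$ by at
most $1$. Now \eqref{eq:ET} with $H=2^{m-\ell}$ yields
\[
 |\Delta(I,v)|\ll\frac N{2^m}+\sum_{h=1}^{2^{m-\ell}}\frac{R_\ell(h\alpha)}h .
\]
If $u$ is a multiple of $2^{-m}$, then $[0,u)$ is a disjoint union of such
intervals, at most two for each $\ell$, and we add up. Any other $u$ lies
between two consecutive multiples of $2^{-m}$. Since the counting function is
monotone in $u$, this costs at most a further $N2^{-m}$.
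\end{proof}

The rest of this section is needed only for the lower bounds.

\begin{proposition}\label{prop:lower}
For all $\alpha\in\bR$ and $h,N\in\bN$ we have $|T_N(h\alpha)|\le22\,hN\Ds$.
\end{proposition}

\begin{proof}
Since $t_k=1$ exactly when $x_k(n)<1/2$, the function
\[
 F(v)=\sum_{\substack{0\le k<N\\ \{k\alpha\}<v}}t_k
 =2\Delta([0,\tfrac12),v)-\Delta([0,1),v)
\]
satisfies $|F|\le3N\Ds$. Integration by parts gives
\[
 T_N(h\alpha)=F(1)-2\pi\rmi h\int_0^1F(v)\,e(hv)\rmd v,
\]
and $3(1+2\pi h)\le22h$.
\end{proof}

For most $\alpha$, a suitable $h$ makes $|T_N(h\alpha)|/h$ nearly as large as
the mean of $|T_N|$.

\begin{lemma}\label{lem:moment}
Let $0<\eps<1$ and $\tau=N^{-\eps}\int_0^1|T_N(x)|\rmd x$. The set of those
$\alpha\in(0,1)$ for which $|T_N(h\alpha)|<h\tau$ for all $h\in\bN$ has measure
$\ll_\eps N^{-\eps/2}$.
\end{lemma}

\begin{proof}
We may assume $N^\eps\ge2$. Let $f_h$ be the indicator function of
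$\{x:|T_N(x)|\ge h\tau\}$. As $|T_N|\le N$ and $\int_0^1|T_N|\ge\int_0^1T_N=1$,
we have $f_h=0$ for $h>N^2$. The set in question is the zero set of
$Z(\alpha)=\sum_{h\ge1}f_h(h\alpha)$. The mean of $Z$ is
\[
 \mu=\sum_{h\ge1}\int_0^1f_h
 =\int_0^1\Bigl\lfloor\frac{|T_N(x)|}{\tau}\Bigr\rfloor\rmd x
 \ge N^\eps-1\ge\frac{N^\eps}{2},
\]
and its other Fourier coefficients are
$\widehat Z(r)=\sum_{h\mid r}\widehat f_h(r/h)$.

The non-constant trigonometric polynomial $|T_N|^2$ takes each value fewer than
$2N$ times per period. So $f_h$ is almost everywhere the indicator function of
at most $N$ arcs, and $|\widehat f_h(j)|\le N/|j|$ for $j\neq0$. It follows that
$|\widehat Z(r)|\le N^5/|r|$, and hence
$\sum_{|r|>N^{10}}|\widehat Z(r)|^2\le2$.

An integer $r$ with $0<|r|\le N^{10}$ has $\ll_\eps N^{\eps/2}$ divisors. By the
Cauchy--Schwarz inequality and Parseval's identity,
\[
 \sum_{0<|r|\le N^{10}}|\widehat Z(r)|^2
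 \ll_\eps N^{\eps/2}\sum_{h\ge1}\sum_{j}|\widehat f_h(j)|^2=N^{\eps/2}\mu .
\]
Thus $Z$ has variance $\ll_\eps N^{\eps/2}\mu$. By Chebyshev's inequality it
vanishes on a set of measure $\ll_\eps N^{\eps/2}/\mu\le2N^{-\eps/2}$.
\end{proof}

\section{General and metric estimates for the lacunary products}
\label{sec:prod}

\begin{theorem}\label{thm:prod}
For all $x\in\bR$, $L\ge0$ and $N\ge1$,
\[
 \Pi_L(x)\le\sqrt2\,\Lambda^{L+1}\qquad\text{and}\qquad
 |T_N(x)|\ll_nN^{a(n)} .
\]
\end{theorem}

The proof uses the weight
\[
 W(x)=\max\bigl(|\sin\pi x|,\ \Lambda|\cos\pi x|\bigr),
 \qquad 1/\sqrt2\le W\le\Lambda .
\]

\begin{lemma}\label{lem:weight}
For all $x\in\bR$ we have $P(x)W(x)\le\Lambda W(qx)$.
\end{lemma}

\begin{proof}
If $W(x)=\Lambda|\cos\pi x|$, then
$P(x)W(x)=\Lambda|\sin q\pi x|\le\Lambda W(qx)$.

Otherwise $y=\pi\|x-\frac12\|$ satisfies $y<\theta$ and $W(x)=\cos y$. By
continuity we may assume $y>0$. The function
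\[
 \frac{\tan qy}{\tan y}=\prod_{j=0}^{n-1}\frac{2}{1-\tan^2(2^jy)}
\]
increases on $(0,\theta]$, because there all the angles $2^jy$ lie in
$(0,\pi/4)$. Its value at $\theta$ is $\Lambda^2$. As $q$ is even,
$|\sin q\pi x|=\sin qy$ and $|\cos q\pi x|=\cos qy$. Hence
\[
 P(x)W(x)=\frac{\sin qy}{\tan y}\le\Lambda^2\cos qy\le\Lambda W(qx).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
By Lemma~\ref{lem:weight},
\[
 \Pi_L(x)\le\prod_{j=0}^{L-1}\frac{\Lambda W(q^{j+1}x)}{W(q^jx)}
 =\Lambda^L\frac{W(q^Lx)}{W(x)}\le\sqrt2\,\Lambda^{L+1}.
\]
Let $q^L\le N<q^{L+1}$. The expansion of $N$ in base $q$ splits $[0,N)$ into
blocks $[iq^j,(i+1)q^j)$, fewer than $q$ for each $j\le L$. Since
$t_{iq^j+k}=t_it_k$ for $0\le k<q^j$, we get
\begin{equation}\label{eq:blocks}
 |T_N(x)|\le q\sum_{j=0}^{L}\Pi_j(x).
\end{equation}
The right-hand side is $\ll_n\Lambda^L\le N^{a(n)}$.
\end{proof}

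\begin{proof}[Proof of Proposition~\ref{prop:b}]
Since $\Pi_L(x)=P(x)\Pi_{L-1}(qx)$, a change of variables gives
$\int_0^1\Pi_Lf=\int_0^1\Pi_{L-1}\,\cL f$. By induction,
\[
 J_L\min f\le\int_0^1\Pi_Lf=\int_0^1\cL^Lf\le J_L\max f .
\]
As $\cL$ is a positive operator, $c_1f\le\cL f\le c_2f$ with $c_1\ge0$ implies
$c_1^Lf\le\cL^Lf\le c_2^Lf$. This proves \eqref{eq:enclose}.

Next, $J_L\ge\int_0^1T_{q^L}=1$, so $b(n)\ge0$. Finally, take $f=1$ and
$x\in[0,1)$. The $q$ points $(x+d)/q$ form pairs indexed by $0\le j<q/2$, namely
$d=q/2+j$ and $d=q/2-j-1$. Both points of the $j$th pair are at distance at
least $j/q$ from $1/2$. At these points $P\le q$ if $j=0$, and
$P\le1/\sin(\pi j/q)\le q/(2j)$ if $j\ge1$. Therefore
\[
 q^{b(n)}\le\max\cL1\le2+\sum_{1\le j<2^{n-1}}\frac1j\le n+1.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
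The hypothesis means that $\|j\alpha\|\ge c/j$ for some $c=c(\alpha)>0$ and all
$j\in\bN$. With Theorem~\ref{thm:prod} this gives
$R_\ell(h\alpha)\ll_n2^\ell h/c+N^{a(n)}$. Proposition~\ref{prop:upper}, with
$N\ge4$ and $m=\lfloor\frac12\log_2N\rfloor$, now yields
\[
 N\Ds\ll_n\frac{mN}{2^m}+\frac{m2^m}{c}+m^2N^{a(n)}
 \ll\frac{\sqrt N\log N}{c}+N^{a(n)}\log^2N .
\]
Since $\int_0^1|T_N|^2=N$ for all $N$, Theorem~\ref{thm:prod} forces
$a(n)\ge1/2$. So the last term dominates once $\log N\ge1/c$.
\end{proof}

\begin{remark}
Suppose only that $\|j\alpha\|\ge cj^{-s}$ for some $s\ge1$ and all $j\in\bN$.
The term $m2^m/c$ then becomes $m2^{ms}/c$, and
$m=\lfloor(\log_2N)/(s+1)\rfloor$ gives
\[
 N\Ds\ll_{n,c,s}N^{s/(s+1)}\log N+N^{a(n)}\log^2N .
\]
This recovers the extension to numbers of finite type in \cite[Remark~4.1]{HP}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\alpha_0=\frac{q}{2(q+1)}=\frac12-\frac\theta\pi$. Then
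$P(\alpha_0)=\Lambda$ and $q\alpha_0\equiv-\alpha_0\pmod 1$. As $P$ is even and
$1$-periodic,
\[
 P(q^j\alpha)=P\bigl(\alpha_0+(-1)^j\delta_{nj}\bigr),\qquad\text{where}\quad
 \delta_i=\{2^i\beta\}=\sum_{k\ge1,\ 2^k>i}2^{i-2^k}.
\]
In the sum $\sum_{0\le i<M}\delta_i$, each $k$ contributes at most
$\min(1,2^{M-2^k})$. Hence
\begin{equation}\label{eq:delta}
 \sum_{0\le i<M}\delta_i\le\log_2M+1 .
\end{equation}

Each $\delta_i$ is irrational and lies within $2^{1-i}$ of its leading term,
which is a power of $2$. So the compact closure $E$ of $\{\pm\delta_i:i\ge0\}$
contains only irrational numbers and dyadic rationals. The number $\alpha_0$ is
rational but not dyadic, whereas every zero of $P$ is a dyadic rational. Thus
$P$ has no zero on $\alpha_0+E$, and $\log P(\alpha_0+\delta)$ is bounded for
$\delta\in E$. This function of $\delta$ is also smooth near $0$, so there is a
$C=C(n)>0$ with
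\[
 \log P(\alpha_0+\delta)\ge\log\Lambda-C|\delta|\log2\qquad(\delta\in E).
\]
By \eqref{eq:prod} and \eqref{eq:delta} we obtain
$\Pi_L(\alpha)\ge\Lambda^L(2nL)^{-C}$. Proposition~\ref{prop:lower} with $h=1$
and $N=q^L$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Fix $0<\eps<1$. For $L\ge1$ and $q^L\le N<q^{L+1}$,
Proposition~\ref{prop:upper} with $m=nL$ and \eqref{eq:blocks} give
$N\Ds\ll_nY_L(\alpha)$, where
\begin{multline*}
 Y_L(\alpha)=L+\sum_{\ell=1}^{nL}\sum_{h=1}^{q^L}\frac1h
 \Biggl(\min\Bigl(q^L,\frac1{\|2^\ell h\alpha\|}\Bigr)\\
 +\frac1{2^\ell}\sum_{r=0}^{2^\ell-1}\sum_{j=0}^{L}
 \Pi_j\Bigl(h\alpha+\frac r{2^\ell}\Bigr)\Biggr).
\end{multline*}
Integrating term by term and using $b(n)\ge0$, we find
\[
 \int_0^1Y_L(\alpha)\rmd\alpha\ll_nL^2\Bigl(L+\sum_{j=0}^LJ_j\Bigr)
 \ll_{n,\eps}q^{L(b(n)+\eps)} .
\]
So $\sum_Lq^{-L(b(n)+2\eps)}Y_L$ is integrable, and hence finite almost
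everywhere. This shows that $N\Ds\ll_{n,\alpha,\eps}N^{b(n)+2\eps}$ for almost
all $\alpha$.

For the lower bound take $N=q^L$. The measures in Lemma~\ref{lem:moment} are
summable over $L$. By the Borel--Cantelli lemma, for almost all $\alpha$ and all
large $L$ there is an $h$ with $|T_N(h\alpha)|\ge hN^{-\eps}J_L$.
Proposition~\ref{prop:lower} then gives $22N\Ds\ge N^{-\eps}J_L$. By the
definition of $b(n)$, the right-hand side is at least $N^{b(n)-2\eps}$ for
infinitely many $L$. Letting $\eps\to0$ along a sequence proves the theorem.
\end{proof}

\end{document}
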